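\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bD}{\mathbf D}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sA}{\mathsf A}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of exponential mixing]{Stability of exponential mixing for time changes of hyperbolic geodesic flows}
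\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all $C^{2+\alpha}$ time changes of the geodesic flow of a closed hyperbolic manifold mix exponentially, for all equilibrium states of H\"older potentials, with constants that depend only on bounds for the time change and the potential. In particular the rate does not collapse when the contact structure is destroyed. We also show that the corresponding statement is false for the flat model of a contact system: a partially hyperbolic automorphism of a Heisenberg nilmanifold has $C^\infty$-small perturbations along the center whose rates of mixing are arbitrarily small. The positive result does not use Dolgopyat's cancellation at the critical scale. It rests on a sum-product estimate in the ring of dual numbers.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A flow on a closed manifold is \emph{Anosov} if the tangent bundle is the invariant sum of the flow direction, a uniformly contracted bundle and a uniformly expanded bundle. It is \emph{exponentially mixing} for an invariant probability measure if the correlations of H\"older functions are $O(e^{-\gamma t})$ for some $\gamma>0$. Bowen and Ruelle \cite{BR75} asked whether mixing Anosov flows have this property for their equilibrium states. Hyperbolicity survives perturbation, but the speed of mixing is decided in the neutral direction. So a second question arises: is the rate $\gamma$ stable?

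This question is hardest at the classical examples. A geodesic flow preserves a contact form, and the proofs of exponential mixing use it. A typical perturbation destroys the form, and mixes because the sum of its stable and unstable bundles is rough. The estimates that come from roughness degenerate as the perturbation tends to zero.

Let $M=\Gamma\backslash\HH^n$, $n\ge2$, be a closed oriented hyperbolic manifold, and let $f^t$ be its geodesic flow on $SM$, with generator $Z$. For $\psi>0$ let $f^t_\psi$ be the flow of $Z/\psi$. Fix $\alpha,\beta\in(0,1)$ and $\Lambda\ge1$, and put
\[
\cK=\big\{(\psi,\varpi):\ \psi\ge\Lambda^{-1},\ \|\psi\|_{C^{2+\alpha}}\le\Lambda,\ \|\varpi\|_{C^\beta}\le\Lambda\big\}.
\]

\begin{mainthm}[Stability]\label{thm:A}
There are $C,\gamma>0$, depending only on $M,\alpha,\beta,\Lambda$, with the following property. Let $(\psi,\varpi)\in\cK$, and let $\mu_\varpi$ be the equilibrium state of $\varpi$ for $f^t_\psi$. Then for $A,B\in C^\beta(SM)$ and $t\ge0$,
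\[
\Big|\int A\cdot B\circ f^t_\psi\,d\mu_\varpi-\int A\,d\mu_\varpi\int B\,d\mu_\varpi\Big|\le Ce^{-\gamma t}\|A\|_{C^\beta}\|B\|_{C^\beta}.
\]
\end{mainthm}

The potentials $0$ and $-(n-1)/\psi$ give the measure of maximal entropy and the smooth invariant measure.

One might expect such stability to follow from the non-integrability of the contact distribution. Our second result shows that it does not. Embed $\mathcal O=\ZZ[\frac{1+\sqrt5}2]$ in $\RR^2$ by $k\mapsto(k,\bar k)$, where the bar is Galois conjugation. Put
\[
\lambda=\tfrac{3+\sqrt5}2,\qquad\sA(u,s)=(\lambda u,s/\lambda),\qquad\omega\big((u,s),(u',s')\big)=\frac{us'-su'}{\sqrt5}.
\]
Then $\sA$ induces the cat map on $\TT^2=\RR^2/\mathcal O$, and $\omega$ is integral on $\mathcal O$. Give $\RR^2\times\RR$ the Heisenberg law $(x,t)(x',t')=(x+x',t+t'+\omega(x,x'))$, and let $X$ be its quotient by $\mathcal O\times\ZZ$ on the left. For $\tau\in C^\infty(\TT^2)$ define
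\[
F_\tau:X\to X,\qquad F_\tau(x,t)=(\sA x,\ t+\tau(x)).
\]
These maps preserve volume and are the analogues of time changes. The automorphism $F_0$ preserves a contact form and is exponentially mixing \cite{Fau07,GS14}.

\begin{mainthm}[Instability]\label{thm:B}
For every $\gamma>0$ and every neighbourhood $\mathcal U$ of $0$ in $C^\infty(\TT^2)$ there are $\tau\in\mathcal U$ and $A,B\in C^\infty(X)$ of mean zero such that
\[
\limsup_{m\to\infty}\ e^{\gamma m}\Big|\int_XA\cdot B\circ F_\tau^m\Big|=\infty .
\]
\end{mainthm}

\begin{rem}[Scope]
We do not settle the Bowen--Ruelle problem for general Anosov flows. Theorem~\ref{thm:A} does not cover variable curvature or perturbations that move the orbits, and it gives no explicit rate.
\end{rem}

\smallskip\noindent\textbf{Context.} Exponential mixing was proved by Dolgopyat \cite{Dol98} under a $C^1$ hypothesis on the strong foliations, and by Liverani \cite{Liv04} for contact flows. Stoyanov \cite{Sto25} and Wu \cite{Wu26} treat all equilibrium states of contact flows. Wu's constants are uniform in the potential, for a fixed flow. Tsujii and Zhang \cite{TZ23} treat every mixing $C^\infty$ Anosov flow in dimension three, and Dong and Qiao \cite{DQ26} treat $C^\infty$ time changes of homogeneous flows. In both works the constants depend on the flow.

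Stability of superpolynomial mixing was studied by Field, Melbourne and T\"or\"ok \cite{FMT07}, and Butterley and War \cite{BW20} found open sets of exponentially mixing flows with $C^{1+}$ stable bundle. In dimension three, Tsujii \cite{Tsu18} and Tsujii--Zhang \cite{TZ26} obtain stable rates near \emph{generic} conservative flows, under a condition that excludes contact flows. We know of no earlier rate that is uniform over the non-contact time changes near a contact flow, and of no earlier example like Theorem~\ref{thm:B}.

\smallskip\noindent\textbf{Relation to Khoule--Manso--Ndiaye--War.} Our starting point is \cite{KMNW}, where the inequality of Theorem~\ref{thm:A} is proved for each fixed $\psi\in C^\infty$. That paper separates the $\psi$ of contact type from the others. For the others it uses an orbit segment along which a matrix of second derivatives of $\psi$ has a large integral, and the length of this segment is unbounded near $\psi=1$. We take from \cite{KMNW} the idea that the temporal distance is a bilinear form in such an integral. We need it with an exponentially small relative error, and prove it in that form. No dichotomy is used below.

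\smallskip\noindent\textbf{Strategy.} The proof of Theorem~\ref{thm:A} has three ingredients.
\begin{enumerate}
\item \emph{A product formula.} Over a long window of an orbit, the temporal distance is a matrix coefficient of a cocycle over the dual numbers $\DD=\RR[\eps]/(\eps^2)$. It has the form $e^{-T}W$. Here $T$ is the geodesic length of the window, and $W$ is a Birkhoff sum that depends on $\psi$.
\item \emph{Oscillation from $T$ alone.} At frequency $b$ we use windows for which $|b|e^{-T}$ is a small positive power of $|b|$. The length $T$ is equidistributed at fine scales and does not depend on $\psi$. We show that no choice of the summands of $W$ can cancel the resulting oscillation, provided that $W$ is not small.
\item \emph{A choice of window.} For a given window $W$ may vanish. By additivity and non-integrability it cannot vanish for all admissible windows at once.
\end{enumerate}
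The idea of obtaining Fourier decay from products of derivatives is due to Bourgain and Dyatlov \cite{BD17}, and rests on Bourgain's sum-product theory \cite{Bou09,Bou10}. It was extended to semisimple algebras by He and de Saxc\'e \cite{HdS}, and Khalil \cite{Kha} applied additive combinatorics to mixing. The algebra $\DD$ is not semisimple, and we may assume nothing about the $\eps$-parts, so we prove the estimate that we need.

\smallskip\noindent\textbf{Where the instability comes from.} Dolgopyat's method works at the critical scale $|b|e^{-T}\approx1$. A small perturbation can make $W$ vanish at exactly that scale, because its effect accumulates along a long window. The cancellation must then come from shorter windows, where the phase is large. For the Heisenberg automorphism the factor $e^{-T}$ is a power of an algebraic unit, and all these large phases can be made almost integral. In a hyperbolic manifold the equidistribution of $T$ prevents this.

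\smallskip\noindent\textbf{Roadmap.} Fix a Markov section. Let $\mu$ be the Gibbs measure associated with $(\psi,\varpi)$, and let $\phi$ and $r^+$ be the one-sided normalized potential and roof (Section~\ref{sec:prelim}). For $s=a+ib$ put
\[
\cL_sh(x)=\sum_{\sigma y=x}e^{\phi(y)-sr^+(y)}h(y),\qquad\|h\|_b=\|h\|_\infty+|h|_{\mathrm{Lip}}/|b| .
\]
The main estimate is the following.

\begin{prop}\label{prop:main}
There are $K_0,b_0,\kappa>0$ such that for all $(\psi,\varpi)\in\cK$, $|b|\ge b_0$ and $N\ge K_0\log|b|$,
\[
\int|\cL_{ib}^Nh|\,d\mu\le|b|^{-\kappa}\|h\|_b .
\]
\end{prop}

Section~\ref{sec:prelim} sets up the coding and the equidistribution of $T$. Sections~\ref{sec:temporal}, \ref{sec:dual} and~\ref{sec:windows} supply the three ingredients, and Section~\ref{sec:L1} combines them to prove Proposition~\ref{prop:main}. Theorem~\ref{thm:A} is deduced in Section~\ref{sec:mixing}. Section~\ref{sec:heis}, which can be read independently, proves Theorem~\ref{thm:B}.

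\section{Preliminaries}\label{sec:prelim}

This section describes the coding in boundary coordinates, and shows that length and holonomy are equidistributed at exponentially small scales.

\medskip\noindent\textbf{Notation.} We put $d=n-1$ and $e(t)=e^{2\pi it}$. For $p+\eps q\in\DD$ we call $p$ the real part and write $[p+\eps q]_\eps=q$. The set $\cK$ is compact in the $C^2\times C^0$ topology, which is the one we use. Unless stated otherwise, the constants $C,c>0$ and $\theta<1$ are uniform on $\cK$. A function of sequences is \emph{H\"older} if it is bounded by $C$ and changes by at most $C\theta^k$ when coordinates outside $[-k,k]$ are altered.

\subsection{Markov sections}
Fix a Markov section for $f^t$ \cite{Bow73,Rat73}, with subshift $(\Sigma,\sigma)$. After inducing on a cyclic class we may assume that $\Sigma$ is mixing. Lift the rectangle with symbol $\sa$ to $S\HH^n$. Its geodesics are those with endpoints $(\xi,\eta)\in S_\sa\times U_\sa$, where $S_\sa$ and $U_\sa$ are disjoint compact sets, each the closure of its interior. We place them in $\RR^d$ by an oriented stereographic chart. A transition $\sa\sbb$ is given by an element of $\Gamma$, which is a M\"obius map $g_{\sa\sbb}$ in these charts. A sequence $x$ determines $\xi(x)$, depending on $(x_k)_{k\le0}$, and $\eta(x)$, depending on $(x_k)_{k\ge0}$, with
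\[
\xi(x)=g_{x_0x_1}\xi(\sigma x),\qquad\eta(x)=g_{x_0x_1}\eta(\sigma x).
\]
Put $D(x)=g_{x_0x_1}'(\eta(\sigma x))$ and
\[
D_{[m,j)}(x)=D(\sigma^mx)\cdots D(\sigma^{j-1}x)=e^{-T_{[m,j)}(x)}\,O_{[m,j)}(x),\qquad O_{[m,j)}\in SO(d).
\]
Then $c(j-m)-C\le T_{[m,j)}\le C(j-m)$. The corresponding composition of M\"obius maps has bounded distortion on $U_{x_j}$, and so does its inverse on $S_{x_m}$. Both contract by a factor comparable to $e^{-T_{[m,j)}}$.

Let $\Omega(x)$ be the invertible matrix $\partial_\xi\partial_\eta\log|\xi-\eta|$ at $(\xi(x),\eta(x))$, and let $E(x)$ be the derivative of $g_{x_0x_1}^{-1}$ at $\xi(x)$. Since $|g\xi-g\eta|^2=\|g'(\xi)\|\,\|g'(\eta)\|\,|\xi-\eta|^2$,
\begin{equation}\label{eq:Omega}
E(x)^{\top}\Omega(\sigma x)=\Omega(x)D(x).
\end{equation}
The return time of $f^t_\psi$ is $r(x)=r_{x_0x_1}(\xi(x),\eta(x))$. The functions $r_{\sa\sbb}$ are linear in $\psi$. After a cutoff they are defined on $\RR^d\times\RR^d$, with bounded $C^{2+\alpha}$ norms.

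\subsection{Gibbs measures}
The measure $\mu_\varpi$ is the suspension of a Gibbs measure $\mu$ on $\Sigma$ \cite{BR75,PP90}. Suspended under the geodesic return time, $\mu$ gives the equilibrium state for $f^t$ of $V=(\varpi-P)\psi$, where $P$ is the pressure of $\varpi$ for $f^t_\psi$. These $V$ form a bounded subset of $C^\beta$. We use two standard properties of $\mu$.
\begin{enumerate}
\item[(G1)] Given all coordinates outside an interval, each compatible word $w$ on that interval has conditional probability comparable to $\mu[w]$. Also $\mu[ww']\asymp\mu[w]\mu[w']$ if $ww'$ is admissible.
\item[(G2)] Given all coordinates outside five intervals at mutual distance at least $k$, the conditional law is a product measure up to a factor $1+O(\theta^k)$.
\end{enumerate}
Write $r=r^++\chi-\chi\circ\sigma$, with $\chi$ H\"older and $r^+$ a H\"older function of $(x_k)_{k\ge0}$. Let $\phi$ be the one-sided potential of $\mu$ with $\cL_01=1$. Lipschitz norms refer to the symbolic metric with parameter $\theta^{1/2}$. In that norm $r^+$ and $\phi$ depend continuously on $(\psi,\varpi)\in\cK$.

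\subsection{Length and holonomy}
Let $\hat\mu$ be the lift of the equilibrium state of $V$ to the oriented frame bundle $FM$, with Haar measure on the fibres. We use the following input.

\begin{thm}[{\cite[Theorem A]{Wu26}}]\label{thm:frame}
The frame flow of $M$ is exponentially mixing with respect to $\hat\mu$ for Lipschitz observables, with constants uniform for $V$ in a bounded subset of $C^\beta(SM)$.
\end{thm}

Wu's hypothesis is that the frame flow is ergodic for the volume, which holds here. For the Liouville measure the theorem goes back to Moore \cite{Moo87}.

\begin{lemma}\label{lem:equi}
There is $c_0>0$ with the following property. Let $w,w'$ be words of length at most $c_0N$, and let $e^{-c_0N}\le\rho\le c_0$. Let $I$ be an interval of length $\rho$, and $B\subset SO(d)$ a ball of radius $\rho$ and Haar measure $|B|$. Then
\[
\mu\big\{x\in[w]:\ \sigma^Nx\in[w'],\ T_{[0,N)}(x)\in I,\ O_{[0,N)}(x)\in B\big\}\le C\rho|B|\,\mu[w]\,\mu[w'] .
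\]
\end{lemma}

\begin{proof}
A frame over the geodesic $(\xi,\eta)$ parametrizes its unstable horosphere by $\RR^d$, and hence parametrizes the forward endpoints near $\eta$. There is a unique frame $F_\sa(\xi,\eta)$ for which this parametrization has derivative the identity at $0$, in the chart of $\sa$. It is smooth in $(\xi,\eta)$. Put $F(x)=F_{x_0}(\xi(x),\eta(x))\in FM$. By the chain rule, $F(\sigma^Nx)$ is obtained from $F(x)$ by flowing for time $T_{[0,N)}$ and rotating by $O_{[0,N)}$.

Let $\varphi_w:FM\to[0,1]$ equal $1$ at the points $f^tF(x)k$ with $x\in[w]$, $|t|\le2\rho$ and $k$ within $2\rho$ of the identity. Let it be supported within distance $\min\{\rho,\operatorname{diam}\eta[w]\}$ of these points, with Lipschitz constant at most $Ce^{Cc_0N}$. The geodesics through its support stay at bounded distance from the orbit segment coded by $w$. By the Gibbs property for the flow, their transverse measure is $O(\mu[w])$. Since $\hat\mu$ is invariant under the flow and the rotations, $\int\varphi_w\,d\hat\mu\le C\rho|B|\mu[w]$.

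Let $p$ be the measure to be estimated. Take $t\in I$, and let $k$ be the centre of $B$. Thickening the event by $\rho$ in time and rotation, and applying Theorem~\ref{thm:frame}, gives
\[
c\rho|B|\,p\le\int\varphi_w(y)\,\varphi_{w'}(f^t(y)k)\,d\hat\mu(y)\le C(\rho|B|)^2\mu[w]\mu[w']+Ce^{Cc_0N-cN}.
\]
For small $c_0$ the first term dominates.
\end{proof}

\section{The temporal distance}\label{sec:temporal}

This section writes the temporal distance as a matrix coefficient over $\DD$, and shows that the coefficient is not identically zero.

Let $m\le j$. Suppose that $x^+$ agrees with $x$ on $(-\infty,j]$ and that $x^-$ agrees with $x$ on $[m,\infty)$. Let $x^{\pm}$ follow $x^-$ up to $j$ and $x^+$ from $m$ on. The temporal distance of this \emph{quadruple} is
\[
\Delta=\sum_{k\in\ZZ}\big[r(\sigma^kx)-r(\sigma^kx^+)-r(\sigma^kx^-)+r(\sigma^kx^{\pm})\big].
\]
Define
\[
H(x)=\Omega(x)^{-1}\,\partial_\xi\partial_\eta r_{x_0x_1}(\xi(x),\eta(x)),\qquad\bD(x)=(1+\eps H(x))D(x),
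\]
and define $\bD_{[m,j)}$ as the ordered product. Since $D$ is conformal,
\begin{equation}\label{eq:Dnorm}
\|\bD_{[m,j)}^{\pm1}\|\le C(1+j-m)\,e^{\mp T_{[m,j)}}.
\end{equation}

\begin{lemma}[Product formula]\label{lem:product}
There are H\"older functions $\bu(x,x^+)$ and $\bv(x,x^-)$ with values in $\DD^d$, defined when $x^+$ agrees with $x$ on $(-\infty,0]$ and $x^-$ agrees with $x$ on $[0,\infty)$. They depend continuously on $\psi$ and have the following properties.
\begin{enumerate}
\item[(i)] $\bu(x,x^+)=\bD(x)\bu(\sigma x,\sigma x^+)$ if $x_1^+=x_1$, and $\bv(\sigma x,\sigma x^-)^\top=\bv(x,x^-)^\top\bD(x)$.
\item[(ii)] For fixed $x$, the real parts of $\bu$ and $\bv$ are continuous injective functions of $\eta(x^+)$ and $\xi(x^-)$ respectively, vanishing at $\eta(x)$ and $\xi(x)$.
\item[(iii)] For every quadruple,
\[
\Delta=\big[\bv(\sigma^mx,\sigma^mx^-)^\top\,\bD_{[m,j)}(x)\,\bu(\sigma^jx,\sigma^jx^+)\big]_\eps+O\big(\theta^{j-m}e^{-T_{[m,j)}(x)}\big).
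\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1 (definition).} Let $h^+$ be the formal gradient in $\xi$ of $\sum_{k\ge0}r\circ\sigma^k$, and $h^-$ the formal gradient in $\eta$ of $\sum_{k<0}r\circ\sigma^k$. The differentiated series converge exponentially to H\"older functions, and
\[
h^+(x)=\nabla_\xi r(x)+E(x)^\top h^+(\sigma x),\qquad h^-(\sigma x)=D(x)^\top\big(\nabla_\eta r(x)+h^-(x)\big).
\]
With $u=\eta(x^+)-\eta(x)$ and $v=\xi(x^-)-\xi(x)$, put
\[
\bu_0=u+\eps\,\Omega(x)^{-1}\big(h^+(x^+)-h^+(x)\big),\qquad\bv_0=\Omega(x)^\top v+\eps\big(h^-(x^-)-h^-(x)\big).
\]
By Taylor's formula and \eqref{eq:Omega}, $\bu_0$ and $\bv_0$ satisfy (i) up to errors $O(|u|^{1+\alpha})$ and $O(|v|^{1+\alpha})$. By \eqref{eq:Dnorm}, the limits
\[
\bu=\lim_{k\to\infty}\bD_{[-k,0)}^{-1}\,\bu_0(\sigma^{-k}x,\sigma^{-k}x^+),\qquad\bv^\top=\lim_{k\to\infty}\bv_0(\sigma^kx,\sigma^kx^-)^\top\,\bD_{[0,k)}^{-1}
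\]
converge exponentially. They satisfy (i), and
\begin{equation}\label{eq:u0}
\bu=\bu_0+O(|u|^{1+\alpha}),\qquad\bv=\bv_0+O(|v|^{1+\alpha}).
\end{equation}
The $k$-th approximant has H\"older norm at most $C^k$, so the limits are H\"older after enlarging $\theta$. Each approximant is continuous in $\psi$, and hence so are the limits. The real part of $\bu$ is the value at $\eta(x^+)$ of a limit of M\"obius maps of bounded distortion that vanish at $\eta(x)$ with derivative the identity. Such a limit is a M\"obius map. The same argument applies to $\bv$, and (ii) follows.

\emph{Step 2 (the formula).} Shift so that $0$ is a midpoint of $[m,j]$, and put $\rho=e^{-T_{[m,j)}}$. Let $u_k$ and $v_k$ be the differences of the $\eta$- and $\xi$-coordinates at time $k$. For $m\le k\le j$ we have $|u_k|\le Ce^{-T_{[k,j)}}$ and $|v_k|\le Ce^{-T_{[m,k)}}$.

For $0\le k<j$, the $k$-th term of $\Delta$ is a mixed difference of one $C^{2+\alpha}$ function. It equals
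\[
v_k^\top\big(\nabla_\xi r(\sigma^kx^+)-\nabla_\xi r(\sigma^kx)\big)+O\big(|v_k|^{1+\alpha}|u_k|\big).
\]
By bounded distortion, replacing $v_k$ by the image of $v_0$ under the derivative costs a further $O(\rho|v_0|)$.

For $k\ge j$, linearize the differences $r(\sigma^kx^\pm)-r(\sigma^kx^+)$ and $r(\sigma^kx^-)-r(\sigma^kx)$ separately in $v_0$. The errors are $O(\theta^{k-j}e^{-T_{[0,j)}}|v_0|^2)$, and their sum is $O(\rho|v_0|)$. So the terms with $k\ge0$ add up to
\[
v_0^\top\big(h^+(x^+)-h^+(x)\big)+O\big((1+j-m)\rho\,e^{-\alpha T_{[m,0)}}\big).
\]
Symmetrically, the terms with $k<0$ add up to $(h^-(x^-)-h^-(x))^\top u_0$, with a similar error. Thus $\Delta=[\bv_0^\top\bu_0]_\eps+O(\theta^{j-m}\rho)$ for a suitable $\theta$. By \eqref{eq:Dnorm} and \eqref{eq:u0} we may replace $\bv_0,\bu_0$ by $\bv,\bu$. Then (i) gives (iii).
\end{proof}

\begin{lemma}[Non-integrability]\label{lem:witness}
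Let $(\psi,\varpi)\in\cK$. There are quadruples with $\Delta\ne0$ and $|\Delta|$ arbitrarily small. There are also $x,x^+,x^-$ such that $\bu(x,x^+)$ and $\bv(x,x^-)$ have non-zero real parts and $[\bv^\top\bu]_\eps\ne0$.
\end{lemma}

\begin{proof}
Up to sign, $\Delta$ is the cross ratio $\mathcal Q(\xi,\xi';\eta,\eta')$ of the endpoints. This is the limit of the alternating sum of the integrals of $\psi$ over the four geodesics, truncated at shrinking horoballs. It is additive in each pair of variables. Let $g\in\Gamma\setminus\{1\}$ have fixed points $g^-,g^+$, and let $\eta$ be another point. Then $|\mathcal Q(g^-,g^+;\eta,g\eta)|$ is the sum of the integrals of $\psi$ over the closed geodesic of $g$ in its two orientations \cite{Ota92,Led95}. In particular it is positive.

Join $g^-$ to $g^+$ and $\eta$ to $g\eta$ by disjoint smooth arcs, and cut the arcs into pieces of length $\delta$. For some pair of pieces $I,J$, the cross ratio of their endpoints is at least $c\delta^2$ in modulus.

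The set $I\times J$ is covered by a bounded number of closed sets $S_i\times U_i$. Each is the set of endpoints of a lifted cylinder $[x_m\dots x_j]$, with $S_i$ and $U_i$ of diameter comparable to $\delta$, so that $e^{-T_{[m,j)}}\asymp\delta^2$. The number is bounded because each such set contains a product of balls of radius $c\delta$, and because cylinders cut at this scale in one lifted rectangle have disjoint interiors.

For $\xi\in I$ let $S(\xi)$ be the intersection of the $S_i$ that contain $\xi$, and define $U(\eta)$ in the same way. There are boundedly many such closed sets, and each product $S(\xi)\times U(\eta)$ lies in some $S_i\times U_i$. Since $I$ is connected, its endpoints are joined by a chain of bounded length whose consecutive points lie in a common $S(\xi)$. The same holds for $J$. By additivity, some quadruple in a single cylinder has $|\Delta|\ge c\delta^2$.

By Lemma~\ref{lem:product}(iii), $|\Delta|\le C\delta^2\log(1/\delta)$, and the main term there is non-zero for small $\delta$. Since $\Delta\neq0$, we have $\xi\ne\xi'$ and $\eta\ne\eta'$. Now apply (i) and (ii).
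\end{proof}

\section{Products of dual numbers}\label{sec:dual}

This section proves the oscillatory estimate. It is independent of the dynamics.

\begin{prop}\label{prop:dual}
There are absolute constants $\kappa_1,C>0$ such that the following holds for $R\ge1$. Let $\nu_1,\nu_2,\nu_3$ be finitely supported measures on $[\frac12,2]\times[-R^{\kappa_1},R^{\kappa_1}]$. Assume that
\[
\nu_i(I\times\RR)\le|I|\quad\text{for every interval $I$ with }|I|\ge1/R,
\]
and that $|y_1+y_2+y_3|\ge R^{-\kappa_1}$ on the support of $\nu_1\times\nu_2\times\nu_3$. Then
\[
\Big|\int e\big(Rx_1x_2x_3(y_1+y_2+y_3)\big)\,d\nu_1(x_1,y_1)\,d\nu_2(x_2,y_2)\,d\nu_3(x_3,y_3)\Big|\le CR^{-\kappa_1}.
\]
\end{prop}

In the proof $R$ is large, and $A\lesssim B$ means $A\le R^{C\kappa_1}B$ with $C$ absolute. We write $|U|$ for Lebesgue measure and use the following facts about bounded open sets in $\RR^2$ \cite{Tao08}.
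\begin{itemize}
\item \emph{Ruzsa's inequality:} $|U-W|\,|V|\le|U-V|\,|V-W|$.
\item \emph{Iterated sums:} if $|S-S|\lesssim|S|$ and $|S\pm V_i|\lesssim|S|$, with one choice of sign for each $i$, then $|S\pm V_1\pm\dots\pm V_k|\lesssim|S|$ for bounded $k$ and all choices of signs.
\item \emph{Balog--Szemer\'edi--Gowers:} if a proportion $\gtrsim1$ of the pairs in $Y\times Y$ have their difference in a set of measure $\lesssim|Y|$, then some open $Y'\subset Y$ has $|Y'|\gtrsim|Y|$ and $|Y'-Y'|\lesssim|Y|$.
\end{itemize}
We also use the standard bilinear bound, a consequence of Plancherel's theorem. If two measures on a bounded interval give mass at most $|I|$ to intervals with $|I|\ge1/R$, then
\begin{equation}\label{eq:bilinear}
\Big|\iint e(txx')\Big|\le C|t|^{-1/2}\max\{1,|t|/R\}\qquad(|t|\ge1).
\end{equation}

\begin{proof}
\emph{Step 1 (atoms).} Put $\tau=\frac1{100}$ and cut the $y$-axis into intervals of length $R^{-1-\tau}$. Split $\nu_1$ and $\nu_2$ into a heavy part, carried by the intervals of mass at least $R^{-3\tau}$, and a light part. On a pair of heavy intervals we may treat $y_1,y_2$ as constants, with a total error $O(R^{-\tau})$. There are $O(R^{6\tau})$ such pairs, and by \eqref{eq:bilinear} each contributes $O(R^{-1/3})$. By symmetry it remains to treat the case where $\nu_2$ is light. Then
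\begin{equation}\label{eq:light}
\nu_2(\RR\times J)\le R^{-\tau}\qquad\text{whenever }|J|\le R^{-1+\tau/2}.
\end{equation}
Suppose that the integral has modulus at least $\delta=R^{-\kappa_1}$.

\emph{Step 2 (the large spectrum).} Identify $(x,y)$ with $x(1+\eps y)\in\DD$, and let $\DD$ act on $\RR^2$ by
\[
(x+\eps w)(p,q)=(xp+wq,\ xq).
\]
Put $\Phi(p,q)=\int e(x(p+yq))\,d\nu_1$. The integral equals $\iint\Phi(a\zeta)\,d\nu_2(a)\,d\pi(\zeta)$, where $\pi$ is the image of $\nu_3$ under $z\mapsto z(0,R)$. Unit squares have $\pi$-measure $O(1/R)$.

We work in a box $|p|\le CR^{1+\kappa_1}$, $|q|\le CR$. By Plancherel's theorem, $\int|\Phi(p,q)|^2dp\lesssim1$ on each horizontal segment of the box. Also $\Phi$ has Lipschitz constant $\lesssim1$. Let $\cS$ be the open part of the box where $|\Phi|>\delta/10$. Its horizontal slices have length $\lesssim1$, and its unit neighbourhood has area $\lesssim R$.

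Let $Y\subset\cS$ be open, with $|Y|\gtrsim R$. Applying the Cauchy--Schwarz inequality in $\nu_1$ to $\int_Y|\Phi|$ gives
\[
\iint_{Y\times Y}|\Phi(\zeta-\zeta')|\,d\zeta\,d\zeta'\gtrsim|Y|^2 .
\]
So a proportion $\gtrsim1$ of the differences lie in the set where $|\Phi|\gtrsim1$, which has area $\lesssim R$. Hence $Y$ contains an open $Y'$ with $|Y'|\gtrsim R$ and $|Y'-Y'|\lesssim R$.

\emph{Step 3 (an almost invariant set).} The pairs $(a,\zeta)$ with $|\Phi(a\zeta)|\ge\delta/5$ have mass $\gtrsim1$. By the Cauchy--Schwarz inequality there is $a_*$ such that, for $a$ in a set of $\nu_2$-mass $\gtrsim1$, the points $\zeta$ that satisfy this inequality for both $a$ and $a_*$ have $\pi$-mass $\gtrsim1$. By the Lipschitz bound, $|a^{-1}\cS\cap a_*^{-1}\cS|\gtrsim R$ for these $a$. Step 2 gives
\[
Y_a\subset\cS\cap aa_*^{-1}\cS,\qquad|Y_a|\gtrsim R,\qquad|Y_a-Y_a|\lesssim R .
\]
As in \cite{Bou09}, apply the Cauchy--Schwarz inequality to the subsets $Y_a\times a^{-1}Y_a$ of $\cS\times a_*^{-1}\cS$. We find $a_0$ such that, for $a$ in a set $\mathcal A_0$ of $\nu_2$-mass $\gtrsim1$,
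\[
|Y_a\cap Y_{a_0}|\gtrsim R,\qquad|a^{-1}Y_a\cap a_0^{-1}Y_{a_0}|\gtrsim R .
\]
Put $S=Y_{a_0}$ and $\mathcal A=\mathcal A_0a_0^{-1}$. Ruzsa's inequality, applied through these two intersections, gives $|S-Y_a|\lesssim R$ and $|Y_a-aa_0^{-1}S|\lesssim R$. Therefore $|S-aS|\lesssim R$ for every $a\in\mathcal A$.

Let $\mathcal R$ be the set of sums of at most twelve terms, each of which is plus or minus a product of at most three elements of $\mathcal A$. Let $B$ be the unit disc. Ruzsa's inequality controls the products, and $|S+B|\lesssim R$, so the bound on iterated sums gives
\[
|S+zS+B|\lesssim R\qquad(z\in\mathcal R).
\]
We deduce that
\begin{equation}\label{eq:graph}
x+\eps w\in\mathcal R\ \text{ and }\ |x|\lesssim1/R\quad\Longrightarrow\quad|w|\lesssim1/R .
\end{equation}
Indeed, let $Q$ be the projection of $S$ to the $q$-axis. Since the slices of $S$ have length $\lesssim1$, we have $|Q|\gtrsim R$. For $z=x+\eps w$ and $(p,q)\in S$, the point $z(p,q)$ is within distance $\lesssim1$ of $(wq,0)$. Hence $S+(wQ\times\{0\})$ has area $\lesssim R$. By Fubini's theorem its area is at least $|w|\,|Q|^2$, and \eqref{eq:graph} follows.

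\emph{Step 4 (the real parts fill an interval).} Give $\mathcal A$ the normalized measure induced by $\nu_2$. Let $\pi'$ be the law of the real part of $a_1a_1'-a_2a_2'+a_3a_3'-a_4a_4'$, for independent elements of $\mathcal A$. Its Fourier transform is non-negative, and by \eqref{eq:bilinear} it is $\lesssim t^{-2}$ for $1\le|t|\le R$.

Convolve $\pi'$ with a smooth probability density that is supported in $[-h,h]$, $h=R^{-1+\kappa_1}$, and has non-negative Fourier transform. The Fourier transform of the result has integral at least $c$, and its integral over $|t|\ge t_0$ is less than $c/4$ for some $t_0\lesssim1$. So the convolution is positive on $[-\frac1{8t_0},\frac1{8t_0}]$. Thus there is $J$ with $Jh\gtrsim1$ such that, for $0\le j\le J$, some element $z_j=x_j+\eps w_j$ of the above form has $|x_j-jh|\le h$.

\emph{Step 5 (linearity).} By \eqref{eq:graph}, $|w_i+w_j-w_{i+j}|\le\delta'$ for $i+j\le J$, where $\delta'\lesssim1/R$. Put $\varsigma=w_J/(Jh)$ and $w'_j=w_j-\varsigma jh$, so that $|\varsigma|\lesssim1$ and $w'_J=0$. Let $j$ maximize $|w'_j|$. Then $|w'_{J-j}|\ge|w_j'|-\delta'$. Doubling the smaller of $j$ and $J-j$ gives $|w_j'|\ge2|w'_j|-3\delta'$. Hence $|w'_j|\le3\delta'$ for all $j$.

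Let $a=x(1+\eps y)\in\mathcal A$, so that $x\in[\frac14,4]$. Take $j=\lfloor J/8\rfloor$ and $j'=\lfloor xj\rfloor$. The element $az_j-z_{j'}\in\mathcal R$ has real part $O(h)$. Its $\eps$-part differs from $xy\,jh$ by $\lesssim1/R$. So \eqref{eq:graph} gives $|y|\lesssim1/R$. This says that the $y$-coordinates of $\mathcal A_0$ lie in an interval of length $\lesssim1/R$. For small $\kappa_1$ this contradicts \eqref{eq:light}.
\end{proof}

\section{Windows and directions}\label{sec:windows}

This section chooses, for all sequences outside an exponentially small set, a window and branching points at which the coefficient $W$ is bounded below.

Put $L=\log|b|$ and $\ell=\lfloor\epsilon_0L\rfloor$. The small constant $\epsilon_0$ depends only on $\cK$ and is fixed in Section~\ref{sec:L1}. Choose $C_0\ge1$ so that, for large $\ell$, we have $|T|\le C_0\ell$ on every interval of length at most $\ell$, and $T\ge\ell/C_0$ on every interval of length $\ell$. Fix consecutive intervals of length $\ell$, called \emph{blocks}, with indices $-1,0,\dots,q_*+1$, where $q_*=\lceil4C_0/\epsilon_0\rceil$.

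Fix $(\psi_0,\varpi_0)\in\cK$. From now on constants other than $\epsilon_0$ and $C_0$ may depend on $\psi_0$. Apply Lemmas~\ref{lem:witness} and~\ref{lem:product}(ii) to $\psi_0$, and recall that $S_\sa$ and $U_\sa$ have interior. We obtain a sequence $\bar x$, and vectors $\bu_l=\bu(\bar x,\bar x^+_l)$ and $\bv_i=\bv(\bar x,\bar x^-_i)$ for $1\le i,l\le d$, whose real parts $u_l$ and $v_i$ form two bases of $\RR^d$, with $[\bv_1^\top\bu_1]_\eps\ne0$. Define real matrices $P^\pm$ by
\[
\bu_l=(1+\eps P^+)u_l,\qquad\bv_i^\top=v_i^\top(1-\eps P^-).
\]
Then $P^+\ne P^-$.

Given $K$, put $K'=2K+K_\Sigma$, where $K_\Sigma\geq1$ is a mixing time of $\Sigma$. An \emph{occurrence} in a block is a position $k\in K'\ZZ$, at distance at least $K'$ from the ends of the block, such that $x_{[k-K,k+K]}=\bar x_{[-K,K]}$.

\begin{lemma}\label{lem:windows}
There are $K$ and $\delta,c>0$, and a neighbourhood of $(\psi_0,\varpi_0)$ in $\cK$, on which the following holds for large $L$. The space $\Sigma$ has a partition into $L^{O(1)}$ atoms. Each atom is defined by separate conditions on the individual blocks, and on it the value of $T$ over each of the blocks $0,\dots,q_*$ varies by $O(L^{-2})$. Apart from atoms of total measure at most $e^{-c\ell}$, each atom comes with blocks $p<q$, indices $i,l$, and sets of \emph{active} final segments of block $p$ and \emph{active} initial segments of block $q$, with these properties.
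\begin{enumerate}
\item[(a)] An active initial segment ends with $\bar x_{[-K,0]}$, at a possible position of an occurrence. An active final segment begins with $\bar x_{[0,K]}$, at such a position. The words $\bar x_{(0,K]}$ and $(\bar x_l^+)_{(0,K]}$ are distinct, and so are $\bar x_{[-K,0)}$ and $(\bar x_i^-)_{[-K,0)}$.
\item[(b)] Every sequence in the atom has at least $c\ell$ active segments in each of the two blocks.
\item[(c)] Let $x$ lie in the atom, with an active final segment beginning at $m$ and an active initial segment ending at $j$. Suppose that $m$ and $j$ are occurrences. Let $x^+$ leave $x$ after $j$ along $(\bar x^+_l)_{(0,K]}$, and let $x^-$ leave $x$ before $m$ along $(\bar x_i^-)_{[-K,0)}$. Then $L-20C_0\ell\le T_{[m,j)}\le L-2\ell$, and
\[
W:=e^{T_{[m,j)}}\big[\bv(\sigma^mx,\sigma^mx^-)^\top\bD_{[m,j)}(x)\,\bu(\sigma^jx,\sigma^jx^+)\big]_\eps\quad\text{satisfies}\quad|W|\ge\delta .
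\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use a small parameter $\rho$, chosen after $\delta$. Then $K$ is taken large and the neighbourhood small, depending on $\rho$.

\emph{Step 1 (a common frame).} Write the product of $\bD$ from the start of block $0$ up to position $k$ as $e^{-T}(1+\eps G_k)O_k$, with $O_k\in SO(d)$ and $G_k$ real. Put
\[
P^\pm_k=G_k+O_kP^\pm O_k^{-1}.
\]
Then $\|G_k\|\le CL$ and $\|P^+_k-P^-_k\|=\|P^+-P^-\|$. In the situation of (c), the vectors $\bu$ and $\bv$ are within $\rho$ of $\bu_l$ and $\bv_i$. Multiplying out gives
\begin{equation}\label{eq:W}
W=(O_mv_i)^\top(P_j^+-P_m^-)\,O_ju_l+O\big(\rho\,(1+\|P_j^+-P^-_m\|)\big).
\end{equation}

\emph{Step 2 (labels).} We label the blocks in three rounds. First record the first and last $C\log L$ symbols of every block. For large $C$, the values of $\bD$ in a block are then determined up to $L^{-10}$ by that block alone. Second, record to precision $L^{-3}$ the quantities $T,O,G$ of the product of these approximate values over each of the blocks $0,\dots,q_*$. Now $(O_k,G_k)$ is known up to $O(L^{-2})$ at the ends of these blocks.

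For an occurrence $k$, compute an approximation of $(O_k,P^+_k)$ from the left end of its block, using only the labels and the symbols of the block up to $k+K$. Compute an approximation of $(O_k,P_k^-)$ from the right end, using only the labels and the symbols from $k-K$ on. Round both to precision $L^{-2}$. By the H\"older property the errors are $O(\theta^K+L^{-1})$, hence at most $\rho$. Call these approximations the \emph{right data} and \emph{left data} of $k$.

Choose finitely many affine hyperplanes $\{\varphi(Y)=t\}$ in the space of $d\times d$ matrices such that $Y/(1+\|Y\|)$ varies by at most $\rho$ on each set where all the signs of $\varphi(Y)-t$ are constant. It suffices to compare each entry with a fine finite grid of constants, and with a fine finite grid of multiples of each other entry.

Fix a large integer $h$. For each of these functionals $\varphi$, the quantiles of order $\frac1h,\dots,\frac{h-1}h$ of $\varphi(P^+_k)$, over the right data in a block, divide $\RR$ into points and open intervals. Each open interval contains at most a proportion $1/h$ of the data. Together with a grid of mesh $\rho$ for $O_k$, these divisions cut the space of right data into a bounded number of \emph{cells}. Do the same for the left data. In the third round, record the quantiles and the number of occurrences in each cell.

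The atoms are the sets on which all labels are constant. There are $L^{O(1)}$ of them, and they have the required product form. By (G1), outside a set of measure $e^{-c\ell}$ every block has at least $c\ell$ occurrences. We discard the atoms for which this fails.

\emph{Step 3 (the window).} Fix a sequence in one of the remaining atoms. Let $q(p)$ be the first index such that the value of $T$ over the blocks strictly between $p$ and $q(p)$ is at least $L-10C_0\ell$. Call the pairs $(p,q(p))$ and $(p+1,q(p))$, for $0\le p<q(0)$, \emph{links}. There are at most $2q_*$ links, and each satisfies the bounds on $T_{[m,j)}$ in (c), throughout the atom.

Choose one occurrence in every block, uniformly and independently, and let $Y_p^\pm$ be the matrices in its right and left data. The links form a chain
\[
Y^+_{q(0)},\ Y^-_1,\ Y^+_{q(1)},\ Y^-_2,\ \dots,\ Y^-_{q(0)},
\]
whose two ends differ by at least $\|P^+-P^-\|/2$. So some link always has $\|Y^+_q-Y^-_p\|\ge\delta_0:=\|P^+-P^-\|/(4q_*)$. Hence there is a link $(p,q)$ for which this holds with probability at least $1/(2q_*)$.

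\emph{Step 4 (the directions).} Call a pair consisting of a left cell of $p$ and a right cell of $q$ \emph{homogeneous} if all the signs of $\varphi(Y^+-Y^-)-t$ are constant on it. For one hyperplane the sign can vary only if the two quantile intervals overlap after translation by $t$, and are not both points. There are $O(h)$ overlapping pairs of open intervals, and a point meets only one interval. So this happens with probability $O(1/h)$.

For large $h$ we therefore find a homogeneous pair of cells, each containing a proportion at least $c$ of the occurrences of its block, and containing a pair of data with $\|Y^+-Y^-\|\ge\delta_0$. Since $(u_l)$ and $(v_i)$ are bases, there are $i,l$ for which this pair satisfies
\[
|(O_mv_i)^\top(Y^+-Y^-)O_ju_l|\ge2\delta\,(1+\|Y^+-Y^-\|).
\]
Here $\delta>0$ depends only on $\delta_0$ and the bases. By homogeneity and \eqref{eq:W}, if $\rho$ is small then $|W|\ge\delta$ for all data in the two cells.

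Declare an initial segment of block $q$ active if continuing it by $\bar x_{(0,K]}$ produces an occurrence at its last position, with right data in the chosen cell. This depends only on the segment and the atom. Define active final segments of block $p$ symmetrically. Properties (a) and (c) follow. Property (b) holds on the whole atom, because the numbers of occurrences in the cells are labels.
\end{proof}

\section{Cancellation and the $L^1$ estimate}\label{sec:L1}

This section proves Proposition~\ref{prop:main}. By compactness of $\cK$, it is enough to do so in the neighbourhood given by Lemma~\ref{lem:windows}.

\emph{Step 1 (freezing).} Let $\|h\|_b\le1$, and write $r^+_N$ for the Birkhoff sum of $r^+$. For some function $g$ of $(x_k)_{k\ge0}$ with $|g|\le1$,
\[
\int|\cL^N_{ib}h|\,d\mu=\int e^{-ibr_N^+}\,h\cdot g\circ\sigma^N\,d\mu .
\]
Up to an error $O(1/|b|)$, the function $h$ depends only on the first $CL$ coordinates. Place the blocks in $[2CL,N-CL]$, with $C$ large. This is possible if $K_0$ is large. Since there are only $L^{O(1)}$ atoms, it suffices to bound the integral over each atom that was not discarded by $O(e^{-c\ell})$.

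Fix such an atom, with its blocks $p,q$. Divide the blocks strictly between $p$ and $q$ into seven consecutive groups of almost equal size. For small $\epsilon_0$, each group has length at least $L/(20C_0)$. Let $w^-$ and $w^+$ be the words in blocks $p$ and $q$, and let $w_1,w_2,w_3$ be the words in the second, fourth and sixth groups. Condition on all other coordinates.

Then $h$ and $g\circ\sigma^N$ are constant. By (G2) we may treat the five words as independent, with an exponentially small error. The indicator function of the atom is a product of functions of the five words.

\emph{Step 2 (branching only at active segments).} By (G1) there is $p_0>0$ such that, after any active initial segment of $w^+$, each of the two continuations in Lemma~\ref{lem:windows}(a) has conditional probability at least $p_0$. So the law of the next $K$ symbols is $2p_0$ times the uniform law on these two words, plus a non-negative remainder.

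Build a random tree as follows, making independent choices for different initial segments. At an active segment, keep both continuations with probability $2p_0$, and otherwise keep a single continuation drawn from the normalized remainder. Elsewhere keep a single next symbol, drawn from its conditional law. Give the tree the measure that splits equally at each branching. The average of this measure over all trees is the law of $w^+$.

Two distinct words in one tree separate at an active segment, along the two prescribed continuations. Two independent samples from one tree that have agreed up to an active segment separate there with probability $p_0$, on average over the tree. By Lemma~\ref{lem:windows}(b), the probability that they coincide and satisfy the conditions of the atom is at most $(1-p_0)^{c\ell}$. Decompose the law of $w^-$ in the same way, reading from right to left.

\emph{Step 3 (four corners).} Fix the two trees, and apply the Cauchy--Schwarz inequality in $w^-$ and then in $w^+$. The fourth power of the modulus of our integral is at most
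\[
\mathbb E_{w^-,\tilde w^-,w^+,\tilde w^+}\ \mathbb E_{w_1,w_2,w_3}\big[\mathbf 1\cdot e^{-ib\Delta}\big]+O(1/|b|).
\]
Here $\mathbf 1$ indicates that all four sequences lie in the atom, and $\Delta$ is their temporal distance. We used that the mixed difference of $r^+_N$ differs from $\Delta$ by $O(|b|^{-2})$, because the blocks are far from $0$ and $N$. By Step 2, the terms with $w^-=\tilde w^-$ or $w^+=\tilde w^+$ contribute $O(e^{-c\ell})$ on average over the trees.

Fix one of the other terms. Exchanging $w^+$ with $\tilde w^+$, or $w^-$ with $\tilde w^-$, only changes the sign of $\Delta$. So we may assume that we are in the situation of Lemma~\ref{lem:windows}(c), with positions $m,j$ that do not depend on $w_1,w_2,w_3$.

\emph{Step 4 (the average over the middle).} Cut $[m,j)$ at the midpoints of the third and fifth groups, and factor accordingly:
\[
\bD_{[m,j)}=\prod_{k=1}^3e^{-T^{(k)}}(1+\eps G^{(k)})O^{(k)} .
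\]
Up to relative errors $O(e^{-c'L})$, the $k$-th factor depends only on $w_k$, and the vectors $\bu,\bv$ are constant. Here $c'>0$ depends only on $\cK$. On the atom, $T^{(k)}$ stays within $\log2$ of a constant $T^{(k)}_0$. Put
\[
x_k=e^{T_0^{(k)}-T^{(k)}},\qquad R=\frac{|b|}{2\pi}\,e^{-T_0^{(1)}-T_0^{(2)}-T_0^{(3)}}.
\]
By Lemma~\ref{lem:windows}(c), $e^\ell\le R\le e^{21C_0\ell}$.

Partition $SO(d)$ into $\mathcal N$ sets of diameter at most $R^{-2}$, where $\mathcal N$ is comparable to the inverse measure of a ball of radius $R^{-2}$. Restrict each $O^{(k)}$ to one of these sets, and replace it by a fixed element of that set. Then $W$ is a constant plus a sum of three linear functions, one of each $G^{(k)}$. By Lemma~\ref{lem:product}(iii), if $\epsilon_0$ is small,
\[
-b\Delta=2\pi R\,x_1x_2x_3\,(y_1+y_2+y_3)+O(e^{-\ell/2}).
\]
Here $y_k$ depends only on $w_k$, $|y_k|\le CL$, and $|y_1+y_2+y_3|\ge\delta/2$ on the atom.

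It remains to check the density hypothesis. Take frozen words of length $C\ell$ immediately before and after $w_k$. Up to errors $O(R^{-2})$, the pair $(T^{(k)},O^{(k)})$ is a fixed two-sided translate of the length and holonomy over the interval formed by the first of these words and $w_k$. For small $\epsilon_0$, Lemma~\ref{lem:equi} applies to this interval with $\rho$ comparable to $R^{-2}$. Together with (G1), it shows that
\[
\mathbb P\big(x_k\in I,\ O^{(k)}\text{ lies in the chosen set}\big)\le C|I|/\mathcal N\qquad(|I|\ge1/R).
\]
These requirements fix $\epsilon_0$.

So $\mathcal N/C$ times the restricted law of $(x_k,y_k)$ satisfies the hypotheses of Proposition~\ref{prop:dual}, for large $L$. Summing over the $\mathcal N^3$ choices of sets, the average over $w_1,w_2,w_3$ is $O(R^{-\kappa_1}+e^{-\ell/2})$. This proves Proposition~\ref{prop:main}. \qed

\section{Proof of Theorem~\ref{thm:A}}\label{sec:mixing}

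This section passes from Proposition~\ref{prop:main} to decay of correlations. The route is that of Pollicott \cite{Pol85} and Dolgopyat \cite{Dol98}. We go through it to check that the constants are uniform.

\smallskip\noindent\textbf{Large frequencies.} For $|a|\le1$ and $|b|\ge1$ we have the standard bounds \cite{PP90}
\[
|\cL_s^Nh|_{\rm Lip}\le Ce^{C|a|N}\big(|b|\,\|h\|_\infty+\theta_1^N|h|_{\rm Lip}\big),\qquad\Big\|\cL_0^Nh-\int h\,d\mu\Big\|_\infty\le C\theta_1^N|h|_{\rm Lip},
\]
with $\theta_1<1$. Apply the second to $|\cL^N_{ib}h|$, whose integral is controlled by Proposition~\ref{prop:main}, and then apply the first. This gives $\|\cL_{ib}^N\|_b\le C|b|^{-\kappa}$ for $N\ge K_1\log|b|$, with $K_1$ uniform.

Take $N=\lceil2K_1\log|b|\rceil$. On the two half-discs of radius $1$ centred at $ib$, the function $\log\|\cL^N_s\|_b$ is subharmonic and at most $CN$. On their common diameter it is at most $-\kappa\log|b|+C$. Seen from $a+ib$, the semicircle has harmonic measure $O(|a|)$. So there is $a_0>0$ such that $\|\cL^N_s\|_b\le|b|^{-\kappa/2}$ for $|a|\le a_0$ and large $|b|$. Hence $\|(1-\cL_s)^{-1}\|_b\le|b|^C$ there.

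\smallskip\noindent\textbf{Small frequencies.} Let $b\ne0$. If $\cL_{ib}$ had spectral radius $1$, then $e^{ibr^+}$ would be cohomologous to a constant \cite[Ch.~4]{PP90}. This would give $b\Delta\in2\pi\ZZ$ for all quadruples, contrary to Lemma~\ref{lem:witness}. At $s=0$ the eigenvalue $1$ is simple, with derivative $-\int r\,d\mu\le-c$.

The operators depend continuously on $(s,\psi,\varpi)$, and $\cK$ is compact. So, after decreasing $a_0$, the operator $s(1-\cL_s)^{-1}$ is holomorphic on $|a|\le a_0$, with norm at most $C(1+|b|)^C$ uniformly on $\cK$.

\smallskip\noindent\textbf{The Laplace transform.} Let $\|A\|_{C^\beta},\|B\|_{C^\beta}\le1$ and $\int A\,d\mu_\varpi=0$, and let $\varrho(t)$ be the correlation. Splitting according to the number of returns gives, for $a>0$,
\[
\hat\varrho(s)=R_0(s)+\sum_{N\ge1}\int e^{-sr^+_N}A_s\cdot B_s\circ\sigma^N\,d\mu .
\]
Here $R_0$ is entire and bounded for $|a|\le1$. The functions $A_s,B_s$ on $\Sigma$ are entire in $s$, with H\"older norms $O(1+|b|)$ for $|a|\le1$, and $\int A_0\,d\mu=0$.

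Write $B_s=\sum_{k\ge0}B_{s,k}$, where $B_{s,k}$ depends on the coordinates from $-k$ on and has sup norm $O(\theta^k(1+|b|))$. The terms with $N\le k$ converge absolutely for small $|a|$. Let $A_s^+$ be the conditional expectation of $A_s$ given $(x_j)_{j\ge0}$, which is again H\"older. The terms with $N>k$ add up to
\[
\int(1-\cL_s)^{-1}\cL_sA_s^+\cdot e^{-sr_k^+}\,B_{s,k}\circ\sigma^k\,d\mu .
\]
The pole at $0$ is removable because $\int A_0^+\,d\mu=0$. So, for a smaller $a_0$, the function $\hat\varrho$ is holomorphic for $a\ge-a_0$, and $|\hat\varrho(s)|\le C(1+|b|)^C$ for $|a|\le a_0$.

Convolve $\varrho$ with a smooth bump of width $\delta$, and move the contour of Laplace inversion to $a=-a_0$. For $t\ge1$ this gives $|\varrho(t)|\le C\delta^\beta+C\delta^{-C}e^{-a_0t}$. Taking $\delta=e^{-ct}$ proves Theorem~\ref{thm:A}. \qed

\section{The Heisenberg nilmanifold}\label{sec:heis}

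This section proves Theorem~\ref{thm:B}. We make the phases of a large set of orbits almost equal, and remove the other orbits by a maximum principle in an auxiliary parameter.

Fix $\gamma\in(0,1)$ and a Markov coding of $\sA$. Call $K\subset\TT^2$ \emph{large} if it is the image of a mixing subshift of finite type of this coding that contains a fixed sequence over $0$ and has positive entropy greater than $\log\lambda-\gamma$. The torus is large. Every large set contains a strictly smaller one, because a mixing subshift of finite type has proper mixing subshifts of finite type that contain a given fixed point and have nearly the same entropy.

\begin{prop}\label{prop:heis}
Let $\tau_0\in C^\infty(\TT^2)$ vanish near a large set $K$, and let $k\ge1$. There are functions $\tau\in C^\infty(\TT^2)$, arbitrarily $C^k$-close to $\tau_0$, each vanishing near a large set, for which some $m$ and some $\varphi\in C^\infty(X)$ of mean zero satisfy
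\[
\Big|\int\bar\varphi\cdot\varphi\circ F_\tau^m\Big|>k\,e^{-9\gamma m}\|\varphi\|_{C^k}^2 .
\]
\end{prop}

\begin{proof}
Choose a large $K'\subsetneq K$ and a point $z\in K\setminus K'$ homoclinic to $0$. Let $U$ be a closed disc around $z$ that is disjoint from $\operatorname{supp}\tau_0$, from $K'$ and from the rest of the orbit of $z$. We lift $U$ to $\RR^2$. Let $\chi_0:\TT^2\to[0,1]$ be smooth, equal to $1$ on $U\cup\operatorname{supp}\tau_0$, and zero near $K'$ and near the rest of the orbit of $z$.

We choose, in this order, a large integer $J>k+1$, an integer $p$ large compared with $kJ/\gamma$, a radius $\rho$ with $p\rho^2$ small, and a large $N$. Put
\[
Q=\lambda^N,\qquad m=pN,\qquad b=\sqrt5\,J\,(Q^J-Q^{-J})\in\ZZ .
\]

\emph{Step 1 (many orbits with a fixed rhythm).} Consider pseudo-orbits of length $N$ that follow the forward orbit of $z$ to a small neighbourhood of $0$, then follow an orbit in $K'$, and then follow the backward orbit of $z$ to $z$. By specification in $K'$, for large $N$ there are at least $Qe^{-2\gamma N}$ of them that are pairwise separated at a scale much larger than $\rho$, with jumps much smaller than $\rho$. Any concatenation is shadowed by an orbit that lies within $\rho/2$ of $z$ at the times in $N\ZZ$, and at distance at least $\rho$ from $\operatorname{supp}\chi_0$ at all other times.

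Let $x_*=(u_*,s_*)\in U$ be the point of period $N$ obtained by repeating one of these pseudo-orbits. Since $b/(Q-1)\in\mathcal O$, the vector $bx_*$ lies in the lattice $\mathcal O$.

\emph{Step 2 (the perturbation).} Let $\chi_U$ be a fixed cutoff supported in $U$ and equal to $1$ near $z$. Let $\chi_1:\TT^2\to[0,1]$ equal $1$ on $B(z,\rho)$ and vanish outside $B(z,2\rho)$. Define
\[
\tau_1=\tau_0+\frac2{\sqrt5\,J}\,\chi_U\cdot(u-u_*)(s-s_*),\qquad\chi=\chi_0\Big(1-\chi_1\cdot\chi_1\circ\sA^N\prod_{0<i<N}(1-\chi_0\circ\sA^i)\Big).
\]
We take $\tau=\tau_1+w\chi/b$ for a real $w$ with $|w|\le m$, to be chosen. This function vanishes near $K'$. We have $\|\tau_1-\tau_0\|_{C^k}=O(1/J)$ and $\|\chi\|_{C^k}\le C(\rho)N^kQ^k$, so $\tau$ is as close to $\tau_0$ as we wish.

Let $\varphi_0:\TT^2\to[0,1]$ be a bump supported in $B(x_*,b^{-3})$ and equal to $1$ on the concentric ball of half the radius. Put $\varphi(x,t)=\varphi_0(x)e(bt)$ over the lifted disc, and extend it to $X$. It has mean zero, and $\|\varphi\|_{C^k}\le e^{\gamma m}$ by the choice of $p$. With $S\chi=\sum_{i<m}\chi\circ\sA^i$, the correlation is
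\[
\mathcal C(w)=\int_{\TT^2}\varphi_0(x)\,\varphi_0(\sA^mx)\,e\big(b\Phi(x)+wS\chi(x)\big)\,dx .
\]
Here $\Phi(x)$ is the total displacement of the central coordinate under $F^m_{\tau_1}$.

\emph{Step 3 (coherent phases).} Let $x$ be in the support of the integrand, with $S\chi(x)<1$. By the definition of $\chi$, its orbit lies in $B(z,2\rho)$ at the times $jN$, $0\le j\le p$, and avoids $\operatorname{supp}\tau_1$ in between. Write these points as $x_j=x_*+y_j$ with $y_j=(u_j,s_j)$. Then $|y_j|\le3\rho$ and $|y_0|,|y_p|\le b^{-3}$.

The vectors $m_*=\sA^Nx_*-x_*$ and $\sA^Ny_j-y_{j+1}=(k_j,\bar k_j)$ lie in the lattice. We denote the latter also by $k_j$. The group law gives
\[
\Phi(x)\equiv\sum_{j<p}\big[\tau_1(x_j)-\omega(m_*+k_j,\ x_*+y_{j+1})\big]\pmod1 .
\]
We have
\[
\omega(m_*,y_{j+1})=\omega(x_*,y_j)-\omega(x_*,y_{j+1})-\omega(\sA^Nx_*,k_j).
\]
Since $bx_*\in\mathcal O$, it follows that, modulo $1$, a constant and $o(1)$ as $N\to\infty$,
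\begin{equation}\label{eq:phase}
b\Phi(x)\equiv b\sum_{j<p}\Big[\frac{2u_js_j}{\sqrt5J}-\omega(k_j,y_{j+1})\Big].
\end{equation}
Up to errors $O(b^{-3})$, which change \eqref{eq:phase} by $o(1)$,
\[
u_j=\sum_{i\ge j}Q^{j-i-1}k_i,\qquad s_j=-\sum_{i<j}Q^{i+1-j}\bar k_i .
\]
Put $\zeta_l=\sum_ik_{i+l}\bar k_i\in\mathcal O$. With these values of $u_j$ and $s_j$,
\[
\sum_ju_js_j=-\sum_{l\ge1}l\,Q^{-l}\zeta_l,\qquad-\sqrt5\sum_j\omega(k_j,y_{j+1})=\zeta_0+2\sum_{l\ge1}Q^{-l}\zeta_l .
\]
So the right side of \eqref{eq:phase} equals
\begin{equation}\label{eq:coherent}
(Q^J-Q^{-J})\Big(J\zeta_0+2\sum_{l\ge1}(J-l)\,Q^{-l}\zeta_l\Big)+o(1).
\end{equation}
Since $|k_j|\le6Q\rho$ and $|\bar k_j|\le6\rho$, both $|\zeta_l|$ and $|\bar\zeta_l|$ are at most $36pQ\rho^2$. The terms with the factor $Q^{-J}$ are therefore $o(1)$. Consider the terms with the factor $Q^J$.
\begin{itemize}
\item For $l>J$, we have $|Q^{J-l}\zeta_l|\le36p\rho^2Q^{1-|J-l|}$.
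\item For $l<J$, the trace of $Q^{J-l}\zeta_l$ is an integer. So this number is congruent modulo $1$ to $-Q^{l-J}\bar\zeta_l$, which obeys the same bound.
\item The critical term $l=J$ has coefficient zero.
\end{itemize}
Hence \eqref{eq:coherent} is within $O(p\rho^2)+o(1)$ of an integer. So $e(b\Phi(x))$ is within $\frac12$ of a fixed unit complex number, for all $x$ under consideration.

\emph{Step 4 (their measure).} Concatenate the pseudo-orbits of Step 1, using the one that defines $x_*$ everywhere except in the periods with indices $4J\le j<p-4J$. Around each shadowing orbit take the Bowen ball of radius $\rho/10$ for the time interval $[-4JN,m+4JN]$. These balls are disjoint, and each has area at least $c\rho^2Q^{-p-8J}$. On them $S\chi=0$ and $\varphi_0=\varphi_0\circ\sA^m=1$. Their total area is at least
\[
c\rho^2Q^{-16J}e^{-2\gamma m}\ge4e^{-3\gamma m}.
\]

\emph{Step 5 (removing the other orbits).} At $w=im$, the points with $S\chi\ge1$ contribute at most $e^{-2\pi m}$ to $\mathcal C(w)$. The others have non-negative weights and coherent phases. So $|\mathcal C(im)|\ge e^{-3\gamma m}$.

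Since $S\chi\ge0$, the function $\mathcal C$ is holomorphic and bounded by $1$ in the upper half-plane. Seen from $im$, the interval $[-m,m]$ has harmonic measure $\frac12$. Hence some real $w\in[-m,m]$ satisfies
\[
|\mathcal C(w)|\ge|\mathcal C(im)|^2\ge e^{-6\gamma m}.
\]
Since $\|\varphi\|_{C^k}^2\le e^{2\gamma m}$, the proposition follows for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Start with $K=\TT^2$ and $\tau_0=0$, and apply Proposition~\ref{prop:heis} successively for $k=k_0,k_0+1,\dots$, with $k_0$ large. Each inequality obtained is an open condition on $\tau$. We make the successive changes so small that they converge in $C^\infty$ to some $\tau\in\mathcal U$ that satisfies all these inequalities.

For this $\tau$, the bilinear forms $e^{9\gamma m}\int A\cdot B\circ F_\tau^m$ are not equicontinuous on the Fr\'echet space of smooth functions of mean zero. By the uniform boundedness principle, they are unbounded at some pair $(A,B)$. Since $\gamma$ was arbitrary, this is the theorem.
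\end{proof}

\begin{rem}
In \eqref{eq:coherent}, $Q^{-l}$ plays the role of $e^{-T}$ and $1-l/J$ plays the role of $W$. The choice of the frequency $b$ is in the spirit of the short periods of quantum cat maps used by Faure, Nonnenmacher and De Bi\`evre \cite{FND03}.
\end{rem}

\end{document}
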